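\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sgtn}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pto}{\to_*}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ap}{\operatorname{ap}}
\newcommand{\refl}{\operatorname{refl}}
\newcommand{\wh}{\widehat}

\title[Products and norms in the Serre spectral sequence in HoTT]
{Products and Norms in the Generalized Serre Spectral Sequence in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

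\begin{abstract}
We prove in homotopy type theory that the Serre spectral sequence is multiplicative for every multiplicative cohomology theory. This was known for ordinary cohomology with constant coefficients. Our theories may be twisted and unbounded, and no coherence data is required: a natural biadditive product of cohomology classes is respected by all Serre spectral sequences if and only if it commutes with suspension. The result is deduced from a Leibniz formula for products indexed by the sheets of an arbitrary finite covering. As applications, we treat truncated stable cohomotopy and compute the differentials of Evens norms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebraic topology studies spaces through invariants such as cohomology, and these are most useful when they carry products. Homotopy type theory (HoTT) offers a synthetic approach to the subject, in which spaces are types and theorems hold in every $\infty$-topos (\cite{Shu}). The price is that a type has no cells or cochains, that infinitely many choices cannot be made, and that any coherence between homotopies has to be supplied by hand.

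Let $F$ be a family of types over $X$ with total type $Y$, and let $A$ be a cohomology theory, possibly twisted over $Y$. The Serre spectral sequence has the form
$$E_2^{p,q}=H^p(X,\lambda x.A^q(F_x))\implies A^{p+q}(Y).$$
In HoTT it was constructed for all truncated theories $A$ by van Doorn (\cite{vD}), following Shulman. Products came later. Kryazhev (\cite{Kry1}, Theorem 4.7) proved that the spectral sequence is multiplicative when $A$ is ordinary cohomology with coefficients in a constant ring, and used this in \cite{Kry2} to study the Steenrod algebra and the Adams spectral sequence. His results on towers (\cite{Kry1}, Theorem 3.26 and Lemma 3.38) apply to any single pairing of pointed types, but the resulting products are assembled over all degrees only for ordinary cohomology.

We extend Kryazhev's theorem in two directions.

First, we determine exactly which products it holds for (Theorem \ref{th:main}). Let $A,C,G$ be arbitrary spectra parametrized by $Y$, and suppose given natural biadditive maps $A^n(-)\times C^m(-)\to G^{n+m}(-)$. We show that these make the Serre spectral sequences multiplicative if and only if
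$$\sigma u\cdot w=\sigma(u\cdot w)=(-1)^n\,u\cdot\sigma w,$$
where $\sigma$ is the suspension. This is an identity between cohomology classes. We need no smash product of spectra, no chosen homotopies, and no bound on the spectra, except for the usual conditions under which the additive spectral sequence converges.

Second, we allow the factors of a product to be indexed by the sheets of a finite covering of $X$, which may have monodromy. The basic example is the multiplicative transfer, or norm, of Evens (\cite{Ev}, \cite{FM}). For an operation $N$ of this kind along a $d$-sheeted covering, Theorem \ref{th:norm} says that $N$ multiplies the filtration by $d$, preserves survival to every page, and satisfies
$$d_rN(\alpha)=\tr D(d_r\alpha,\alpha).$$
Here $\tr$ is the additive transfer and $D$ is a delooping of $N$ in one variable. The ordinary Leibniz formula is the case of the trivial double covering. Both formulas are proved in a stronger form, for Postnikov sections of any length (Theorem \ref{th:leibniz}).

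For CW complexes, multiplicativity in generalized cohomology is classical; see \cite{Dug} for proofs by skeleta and by Whitehead towers, and for further references. The strong form of the binary Leibniz formula is the axiom that Douady (\cite{Dou}) imposes on pairings of Cartan--Eilenberg systems, and its analogue for synthetic spectra is due to Burklund (\cite{CDvN}, Theorem 2.34). The formula for norms has the shape of Hill's axiom for derivations of Tambara functors (\cite{Hill}, Definition 4.1). It is different from the formula for the norm of a differential in \cite{HHR}, Theorem 4.7. We do not know a reference for Theorem \ref{th:norm} even for topological spaces. In HoTT, sums and mod $2$ cup-products indexed by two-element types were developed by Brunerie and by Ljungstr\"om and W\"arn (\cite{LW}).

The obstacle in HoTT is coherence. A pairing of towers involves fillers of cubes, and a $d$-fold product would involve cubes of higher dimension, compatibly with permutations. We therefore never construct a pairing of towers, and work with cohomology classes on universal examples. In place of the smash product we use an operator $e$ on the cohomology of a cartesian product. For a trivial covering it is the projection onto the cross-effect of Eilenberg and Mac Lane (\cite{EM}). In general it is built from transfers. We prove that $e$ is nilpotent on all the obstruction groups that occur, while it fixes the classes of interest.

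The paper is organized as follows. Section \ref{se:prelim} sets up the spectral sequence and the transfers. Section \ref{se:pairings} constructs products on Postnikov sections and proves the Leibniz formula. Section \ref{se:SSS} deduces the main theorems, and Section \ref{se:appls} gives applications. Three technical lemmas are proved in Section \ref{se:lemmas}.

\subsection*{AI usage statement}
This paper was written by an AI model. The proofs have not been checked in a proof assistant.

\section{Preliminaries}\label{se:prelim}

Our foundation is the type theory of \cite{UF}, without choice, excluded middle or Whitehead's principle. Existence means mere existence. An identity between cohomology classes is a proposition, so in proving it we may choose finitely many representatives and homotopies.

A type or a map is \textit{$c$-connective} if it is $(c-1)$-connected. We use the following standard facts.
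\begin{itemize}
\item[(C1)] If $U\to V$ is $c$-connective and $K$ is a family of $t$-truncated types over $V$, then the restriction of sections of $K$ from $V$ to $U$ has $(t-c-1)$-truncated fibers (\cite{UF}, Lemma 8.6.1). In particular, the type $P\pto K$ of pointed maps is $(t-c)$-truncated if $P$ is $c$-connective and $K$ is $t$-truncated.
\item[(C2)] If moreover $t=c$, an element of the set $P\pto K$ is determined by its effect on $\pi_c$ (this follows from \cite{BvDR}, Theorem 5.1).
\end{itemize}
A pointed type of negative truncation level is contractible.

\subsection{Cohomology and operations}

A \textit{spectrum} $A$ consists of pointed types $A_n$, $n:\ZZ$, and pointed equivalences $A_n\simeq\Omega A_{n+1}$. Its shift is $(\Sigma A)_n:\equiv A_{n+1}$. For fibers, dependent products and truncations of spectra, and for their long exact sequences, see \cite{vD}, Chapter 5.

Let $A$ be a spectrum over $X$, that is, a family of spectra. Pullbacks of families and of classes are left implicit. For a type $V$ over $X$, put $A^n(V):\equiv\|\prod_{v:V}A_{v,n}\|_0$. A \textit{pair} $(V,U)$ is any map $U\to V$. The group $A^n(V,U)$ consists of the classes of sections over $V$ equipped with a nullhomotopy over $U$. There are long exact sequences of triples and of pairs,
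$$\ldots\to A^n(V)\to A^n(U)\xrightarrow{\delta}A^{n+1}(V,U)\xrightarrow{j}A^{n+1}(V)\to\ldots,$$
where $\delta$ regards a family of loops as a nullhomotopy of the constant section.

For a pointed type $L$, or a family of such over $X$, let $A^L$ and $A^L_*$ be the spectra of all maps and of pointed maps from $L$ to $A$. The inclusion of the basepoint has a retraction, so
\begin{equation}\label{eq:split}
(A^L_*)^n(V)=\ker\big(A^n(L\times_XV)\to A^n(V)\big).
\end{equation}
For $L\equiv S^1$ this gives an injection $\sigma:A^n(V)\to A^{n+1}(S^1\times V)$, the \textit{suspension}.

An \textit{operation} over $X$ is a map $\theta:A^n(V)\to G^m(V)$ that is natural in the type $V$ over $X$. By the Yoneda argument, it is the same as a class in $G^m(\sum_xA_{x,n})$. Suppose that $\theta(0)=0$. By \eqref{eq:split}, $\theta$ is then represented by a family of pointed maps $A_{x,n}\pto G_{x,m}$, which is unique up to pointed homotopy. Hence $\theta$ acts naturally on the cohomology of pairs, and it has a well-defined loop operation $\Omega\theta:A^{n-1}\to G^{m-1}$. Since $\theta$ acts on nullhomotopies and on loops by $\ap_\theta$, we have
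\begin{equation}\label{eq:theta}
\theta j=j\theta,\qquad \theta\delta=\delta\,\Omega\theta,\qquad\theta\sigma=\sigma\,\Omega\theta.
\end{equation}
As $\sigma$ is injective, the last identity characterizes $\Omega\theta$.

\subsection{The spectral sequence}\label{se:SS}

Let $A_{<b}$ be the spectrum with $n$-th space $\|A_n\|_{n+b-1}$. For $-\infty\le a\le b\le\infty$, let $A[a,b)$ be the fiber of $A_{<b}\to A_{<a}$, and put $A_{\ge a}:\equiv A[a,\infty)$. Then $A[a,b)\simeq(A_{\geq a})_{<b}$. A spectrum $T$ over $X$ is \textit{truncated} if $T=T_{<b}$ for a single integer $b$.

For $a\le b\le c$, the fiber sequence $A[b,c)\to A[a,c)\to A[a,b)$ has a connecting homomorphism
$$\partial:A[a,b)^n(V)\to A[b,c)^{n+1}(V).$$
We normalize it so that a loop $\ell$ in $A[a,b)_{n+1}$ goes to the point $(\pt,\ell)$ of the fiber. It is natural in $a,b,c$ and $A$, and it is also defined for pairs.

\begin{de}\label{de:detect}
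A class $\alpha:A[a,b)^n(V)$ \textit{detects} $u:A^n(V)$ if they have the same image in $A_{<b}^n(V)$.
\end{de}

Since $A_{\ge a}$ is the pullback of $A\to A_{<b}\leftarrow A[a,b)$, this happens exactly when $\alpha$ and $u$ are the images of one class in $A_{\ge a}^n(V)$.

\begin{lem}\label{le:kappa}
Let $(V,U)$ be a pair, and suppose that the restriction of $\alpha:A[a,b)^n(V)$ to $U$ detects $u:A^n(U)$. Then there is $\kappa:A_{\ge b}^{n+1}(V,U)$ such that $j\kappa=\partial\alpha$ and the image of $\kappa$ in $A^{n+1}(V,U)$ is $\delta u$.
\end{lem}
\begin{proof}
By the naturality of $\partial$ we may take $a=-\infty$. Let $g:A_{n+1}\to(A_{<b})_{n+1}$ be the truncation map, pointed by $\refl$. A path from $(\pt,\ell)$ to $(\pt,\refl)$ in the fiber of $g$ consists of a loop $\ell'$ in $A_{n+1}$ and an equality $\ap_g\ell'=\ell$. So a representative of $u$, together with a homotopy witnessing detection, is a nullhomotopy over $U$ of the section $(\pt,\alpha)$. This defines $\kappa$. Its projection to $A_{n+1}$ is the constant section with the nullhomotopy $u$.
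\end{proof}

For $s\ge1$, put
$$\HH_s^{p,q}(V;A):\equiv A[-q,s-q)^{p+q}(V)=(\Sigma^{p+q}A)[p,p+s)^0(V).$$
Then $\partial$ maps $\HH_s^{p,q}$ to $\HH_s^{p+s+1,q-s}$. We write $\xi\mapsto\bar\xi$ for the projection $\HH_s\to\HH_1$. We identify $\HH_1^{p,q}(V;A)$ with $H^p(V,\pi_{-q}A)$ by the equivalences that commute with the structure maps of the spectra and are the identity for $p=0$.

The groups $A[a,b)^\bullet(X)$ form a Cartan--Eilenberg system (\cite{CE}, XV.7). Its spectral sequence has $E_2^{p,q}=\HH_1^{p,q}(X;A)$ and $E_r=Z_r/B_r$, where $B_2=0$ and
$$Z_{s+1}=\{\bar\xi\mid\xi:\HH_s\},\qquad B_{s+2}=\{\overline{\partial\xi}\mid\xi:\HH_s\},\qquad d_{s+1}[\bar\xi]=[\overline{\partial\xi}].$$
Up to conventions for indices and signs, this is the Atiyah--Hirzebruch spectral sequence of \cite{vD}. The page that \cite{Kry1} calls $E_r$ is our $E_{r+1}$. Adding to $\xi$ a class that comes from $\HH_{s-1}^{p+1,q-1}$ preserves $\bar\xi$ and changes $\overline{\partial\xi}$ by an arbitrary element of $B_{s+1}$. Therefore
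\begin{equation}\label{eq:rep}
\text{if }d_{s+1}[\alpha]=[\beta],\text{ then }\alpha=\bar\xi\text{ and }\beta=\overline{\partial\xi}\text{ for some }\xi:\HH_s.
\end{equation}

Let $\Phi^pA^n(X)$ be the image of $A^n_{\ge p-n}(X)$ in $A^n(X)$, so that $\Phi^0$ is the whole group. Put $E_\infty:\equiv\bigcap Z_r/\bigcup B_r$. Sending a class to an element of $E_2$ that detects it gives injections
\begin{equation}\label{eq:gr}
\Phi^pA^{p+q}(X)/\Phi^{p+1}A^{p+q}(X)\hookrightarrow E_\infty^{p,q}.
\end{equation}
Suppose that for each $n$ the group $A_{\geq a}^n(X)$ vanishes for large $a$, as it does if $A$ is truncated or $X$ is a finite CW complex. Then the filtration is finite in each degree. Moreover, for large $s$ every class in $\HH_s^{p,q}$ lifts to $A_{\ge-q}$, so \eqref{eq:gr} is bijective.

\subsection{Transfers}

A \textit{$d$-sheeted covering} of $X$ is a family $I$ of types, each merely equivalent to $\{1,\ldots,d\}$. Subsets of such types are always decidable. For $V$ over $X$, put $\wh V:\equiv\sum_{v:V}I_v$.

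\begin{lem}\label{le:transfer}
For a truncated spectrum $T$ over $X$ there are homomorphisms
$$\tr=\tr_I:T^m(\wh V,\wh U)\to T^m(V,U),$$
natural in the pair $(V,U)$ over $X$ and compatible with change of the base $X$. They commute with $\delta$, $\partial$ and maps of truncated spectra. The transfer of a one-sheeted covering is the identity, and the transfer of a disjoint union of coverings is the sum of their transfers.
\end{lem}

The proof is in Section \ref{se:lemmas}. The absolute groups are the case of empty $U$.

\section{Pairings}\label{se:pairings}

Throughout this section, $I$ is a $d$-sheeted covering of $X$, with $d\ge1$.

\subsection{Reduced classes}

For a family $P$ of pointed types over $\wh X$, define a type over $X$ by
$$\Pi P:\equiv\sum_{x:X}\prod_{i:I_x}P_{x,i}.$$
Let $J_k$ be the covering of $X$ whose fiber at $x$ is the set of $k$-element subsets $S\subset I_x$. Let $z_k:\Pi P\times_XJ_k\to\Pi P$ replace the coordinates in $S$ by the basepoints.

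\begin{de}
Let $G$ be a spectrum over $X$. A class $\xi:G^m(\Pi P)$ is \textit{reduced} if $z_k^*\xi=0$ for $1\le k\le d$. For a truncated spectrum $T$, define an endomorphism of $T^m(\Pi P)$ by
$$e:\equiv\sum_{k=0}^d(-1)^k\tr_{J_k}\circ\,z_k^*.$$
\end{de}

Let $f:Q\pto P$ be a family of pointed maps, which we may assume to be pointed by $\refl$. Then $z_k$ is a map of pairs, so the same formula defines $e$ on $T^m(\Pi P,\Pi Q)$. By Lemma \ref{le:transfer}, $e$ commutes with $j$, $\delta$, $\partial$, maps of truncated spectra, change of the base, and restriction along families of pointed maps.

Over the base $\wh X$, the covering $I$ splits into the \textit{marked sheet}, given by $i$ at the point $(x,i)$, and a covering $I'$ with $d-1$ sheets. Let $P^\flat$ be equal to $P$ on the marked sheet and to $Q$ on $I'$. We abbreviate
\begin{equation}\label{eq:VUW}
V:\equiv\Pi P,\qquad U:\equiv\Pi Q,\qquad W:\equiv\Pi P^\flat=\sum_{(x,i):\wh X}\Big(P_{x,i}\times\prod_{i'\ne i}Q_{x,i'}\Big).
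\end{equation}
Let $\rho:T^m(V,U)\to T^m(W,\wh U)$ be the restriction. It commutes with $e$, where on the target $e$ is formed over $\wh X$.

A \textit{weight of total $l$} is a function $p:\wh X\to\NN$ whose sum over each $I_x$ is $l$. The next lemma contains the connectivity estimates on which this section rests. It is proved in Section \ref{se:lemmas}.

\begin{lem}\label{le:nil}
Let $p$ be a weight of total $l$, let $P$ be $p$-connective, and let $T=T_{<b}$.
\begin{enumerate}
\item[(a)] If $m+b\le l$, then $e$ is nilpotent on $T^m(\Pi P)$.
\end{enumerate}
Suppose also that $Q$ is $p$-connective and $f:Q\pto P$ is $(p+s)$-connective, where $s\ge1$.
\begin{enumerate}
\item[(b)] If $m+b\le l+s+1$, then $e$ is nilpotent on $T^m(\Pi P,\Pi Q)$.
\item[(c)] If $m+b\le l+2s+1$, then $e$ is nilpotent on the kernel of $\rho$ in $T^m(\Pi P,\Pi Q)$.
\end{enumerate}
\end{lem}

\begin{cor}\label{co:fixed}
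For truncated $T$, a class $\xi:T^m(\Pi P)$ is reduced if and only if $e\xi=\xi$.
\end{cor}
\begin{proof}
A reduced class is fixed by the definition of $e$. Conversely, let $e\xi=\xi$ and $k\ge1$. Over the base $\sum_xJ_k(x)$, let $P'$ be equal to $\sgtn$ on $S$ and to $P$ outside $S$. Then $z_k$ factors through $\Pi P'$, and the pullback of $\xi$ to $\Pi P'$ is fixed by $e$. For every $t$, the family $P'$ is connective for the weight that is $t$ on $S$ and $0$ elsewhere. Taking $t$ large, we see from Lemma \ref{le:nil}(a) that this pullback vanishes.
\end{proof}

\begin{prp}\label{pr:extend}
Let $f:Q\pto P$ be as in Lemma \ref{le:nil}, and let $G$ be any spectrum over $X$. Then the map $G[l,l+s)^0(\Pi P)\to G_{<l+s}^0(\Pi Q)$ is a bijection on reduced classes.
\end{prp}
\begin{proof}
Suppose that a homomorphism $\varphi$ commutes with $e$, and that $e^t$ kills its kernel and cokernel. Then $\varphi$ is bijective on fixed elements. Injectivity is clear. If $\eta$ is fixed, then $\eta=e^t\eta=\varphi\xi$ for some $\xi$. Since $(1-e)\xi$ lies in the kernel, $e^t\xi$ is a fixed preimage of $\eta$.

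Put $T:\equiv G[l,l+s)$ and factor our map as
$$T^0(\Pi P)\to T^0(\Pi Q)\to G^0_{<l+s}(\Pi Q).$$
The kernel and cokernel of the first map are subquotients of $T^m(\Pi P,\Pi Q)$ with $m=0,1$. Those of the second are subquotients of $G_{<l}^m(\Pi Q)$ with $m=-1,0$. By Lemma \ref{le:nil}(b) and (a), both maps are bijective on fixed elements. Now apply Corollary \ref{co:fixed}.
\end{proof}

\subsection{On Postnikov sections}

Let $A$ be a spectrum over $\wh X$ and $G$ a spectrum over $X$. An \textit{$I$-ary operation} is a map
$$N:A^0(\wh V)\to G^0(V)$$
that is natural in the type $V$ over $X$. It is the same as a class in $G^0(\Pi A_0)$. This class is reduced if and only if $N(u)=0$ whenever $u$ vanishes on a subcovering of $\wh V$ with $k\ge1$ sheets. In that case we call $N$ \textit{reduced}. For the trivial covering, $N$ is an operation in $d$ variables, and it is reduced if it vanishes whenever one of the variables does. Operations between other degrees are included by shifting $A$ and $G$.

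\begin{cor}\label{co:Ns}
Let $N$ be reduced, let $p$ be a weight of total $l$, and let $s\ge1$. There is a unique reduced operation
$$N_s:A[p,p+s)^0(\wh V)\to G[l,l+s)^0(V)$$
that \textit{detects} $N$, in the sense that $N_s(\alpha)$ detects $N(u)$ whenever $\alpha$ detects $u$. These operations are compatible with change of the base, and $\overline{N_s(\alpha)}=N_1(\bar\alpha)$.
\end{cor}
\begin{proof}
Put $Q:\equiv(A_{\ge p})_0$ and $P:\equiv A[p,p+s)_0=\|Q\|_{p+s-1}$. Both are $p$-connective, and $Q\to P$ is $(p+s)$-connective. By the remark after Definition \ref{de:detect}, the universal case of a class $\alpha$ detecting a class $u$ lives over $\Pi Q$. So $N_s$ detects $N$ exactly when they give the same class in $G^0_{<l+s}(\Pi Q)$. Proposition \ref{pr:extend} gives existence and uniqueness, and uniqueness gives compatibility with change of the base. For the last claim, apply the injectivity in Proposition \ref{pr:extend} to the same map $Q\to P$, with $1$ in place of $s$.
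\end{proof}

\subsection{The Leibniz formula}

Over $\wh X$ we write the argument of $N$ as $(u_0,u')$, with $u_0$ on the marked sheet and $u'$ on $I'$.

\begin{de}\label{de:derivative}
A \textit{derivative} of a reduced operation $N$ is a reduced $I$-ary operation $D$ over $\wh X$, which takes a class $w$ in $A^1$ on the marked sheet and a class $u'$ in $A^0$ on $I'$ to a class $D(w,u')$ in $G^1$, and which satisfies
$$D(\sigma u_0,u')=\sigma N(u_0,u').$$
By \eqref{eq:theta}, this means that $\Omega\big(D(-,u')\big)=N(-,u')$.
\end{de}

If $V$ is a type over $X$, $w:A^1(\wh V)$ and $u:A^0(\wh V)$, we write $D(w,u):G^1(\wh V)$ for the class of the section
$$(v,i)\mapsto D\big(w(v,i),(u(v,i'))_{i'\ne i}\big).$$
Fix $p,l,s$ as in Corollary \ref{co:Ns}. Apply that corollary to $D$, using the weight that is $p+s+1$ on the marked sheet and $p$ on $I'$. After undoing the shifts, we get
$$D_s:A[p+s,p+2s)^1(\wh V)\times A[p,p+s)^0(\wh V)\to G[l+s,l+2s)^1(\wh V).$$

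\begin{thm}\label{th:leibniz}
Let $N$ be a reduced operation with a derivative $D$. For every $V$ over $X$ and every $\alpha:A[p,p+s)^0(\wh V)$,
$$\partial N_s(\alpha)=\tr D_s(\partial\alpha,\alpha)\quad\text{in }G[l+s,l+2s)^1(V).$$
\end{thm}
\begin{proof}
Put $T:\equiv G[l+s,l+2s)$. Take $Q\to P$ as in the proof of Corollary \ref{co:Ns}, and $V,U,W$ as in \eqref{eq:VUW}. By naturality it suffices to treat the tautological class $\alpha$ on $\wh V$. Its restriction to $\wh U$ detects the tautological class $u:A^0(\wh U)$. We will lift both sides to $T^1(V,U)$ and compare the lifts on $(W,\wh U)$.

1) The restriction of $N_s(\alpha)$ to $U$ detects $N(u)$. Apply Lemma \ref{le:kappa} and project from $G_{\ge l+s}$ to $T$. We get $\kappa:T^1(V,U)$ such that $j\kappa=\partial N_s(\alpha)$, and such that $\kappa$ and $\delta N(u)$ have the same image in $G^1_{<l+2s}(V,U)$.

2) Apply Lemma \ref{le:kappa} to the tautological classes on the pair $(\sum_{\wh X}P,\sum_{\wh X}Q)$. Pull the result back to $(\wh V,\wh U)$ along the map that evaluates a tuple at the given sheet. We get $\kappa_A:A^1_{\ge p+s}(\wh V,\wh U)$, with $j\kappa_A=\partial\alpha$ and with image $\delta u$ in $A^1(\wh V,\wh U)$.

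Let $\theta:A^1_{\ge p+s}\to T^1$ be the operation over $\wh V$ that projects to $A[p+s,p+2s)$ and then applies $D_s(-,\alpha)$. It preserves zero, because $D_s$ is reduced. So we can define
$$\lambda:\equiv\tr\theta(\kappa_A):T^1(V,U),$$
and by \eqref{eq:theta} we have $j\lambda=\tr D_s(\partial\alpha,\alpha)$.

3) We compute $\rho\lambda$. Over $W$ the covering splits, so $\rho\lambda$ is the sum of a contribution of the marked sheet and a transfer along $I'$. On $I'$ the coordinates of a point of $W$ lie in $Q$. Hence the evaluation map there factors through the pair $(\sum_{\wh X}Q,\sum_{\wh X}Q)$, whose cohomology is zero. The second contribution therefore vanishes, and $\rho\lambda=\theta(\kappa_A)$ on the marked sheet.

The unmarked components $u'$ of $u$ are defined on all of $W$, and there they are detected by the unmarked components of $\alpha$. Since $D_s$ detects $D$, the composites
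$$A^1_{\ge p+s}\xrightarrow{\theta}T^1\to G^1_{<l+2s}\qquad\text{and}\qquad A^1_{\ge p+s}\to A^1\xrightarrow{D(-,u')}G^1\to G^1_{<l+2s}$$
are equal as operations over $W$. So they also agree on relative classes. By \eqref{eq:theta} and Definition \ref{de:derivative}, the image of $\rho\lambda$ in $G^1_{<l+2s}(W,\wh U)$ is thus the image of
$$D(\delta u_0,u')=\delta N(u_0,u').$$
By step 1, this is also the image of $\rho\kappa$.

4) Put $\gamma:\equiv\kappa-\lambda$. By step 3 and the fiber sequence $T\to G_{<l+2s}\to G_{<l+s}$, the class $\rho\gamma$ lies in the image of $G^0_{<l+s}(W,\wh U)$ under $\partial$. The operator $e$ is nilpotent on this group, by Lemma \ref{le:nil}(b) for $Q\to P^\flat$ over the base $\wh X$. So $\rho(e^t\gamma)=0$ for some $t$. By Lemma \ref{le:nil}(c), $e^{t'}\gamma=0$ for some $t'$.

On the other hand, $j\gamma=\partial N_s(\alpha)-\tr D_s(\partial\alpha,\alpha)$ is a reduced class. Indeed, $N_s$ and $D_s$ are reduced, and $z_k^*$ commutes with $\partial$ and $\tr$. Therefore $j\gamma=e^{t'}j\gamma=j(e^{t'}\gamma)=0$.
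\end{proof}

\section{Multiplication on the Serre spectral sequence}\label{se:SSS}

\begin{de}
Let $A,C,G$ be spectra over a type. A \textit{product} $A\times C\to G$ is a collection of biadditive maps
$$A^n(V)\times C^m(V)\to G^{n+m}(V),\qquad n,m:\ZZ,$$
natural in $V$ over that type. It is \textit{stable} if $\sigma u\cdot w=\sigma(u\cdot w)=(-1)^nu\cdot\sigma w$ for all $u:A^n(V)$ and $w:C^m(V)$.
\end{de}

The cup-product $\cup$ associated with a pairing of families of abelian groups is stable. The first identity is Lemma 29 of \cite{LM}, and the second follows by graded-commutativity (see also \cite{Kry1}, Lemma 4.1 and Remark 4.2). These are constructions on Eilenberg--Mac Lane spaces, so they apply to families pointwise.

Restricting a product to points gives pairings $\pi_{-q}A\times\pi_{-q'}C\to\pi_{-q-q'}G$, and hence cup-products on the groups $\HH_1$.

\begin{prp}\label{pr:AH}
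Let $A\times C\to G$ be a stable product over $X$. For $s\ge1$ and $p,p'\ge0$ there are unique natural biadditive maps
$$\HH_s^{p,q}(V;A)\times\HH_s^{p',q'}(V;C)\to\HH_s^{p+p',q+q'}(V;G)$$
that detect it. They have the following properties.
\begin{enumerate}
\item $\overline{\alpha\cdot\beta}=\bar\alpha\cdot\bar\beta$.
\item $\partial(\alpha\cdot\beta)=\partial\alpha\cdot\beta+(-1)^{p+q}\alpha\cdot\partial\beta$.
\item For $s=1$, $\alpha\cdot\beta=(-1)^{qp'}\alpha\cup\beta$.
\item If $A=C=G$ and the product is associative, unital or graded-commutative, then so is the product on $\HH_s$, with respect to the total degree.
\end{enumerate}
\end{prp}
\begin{proof}
Put $n:\equiv p+q$ and $m:\equiv p'+q'$. Take the trivial double covering, with the spectra $\Sigma^nA$, $\Sigma^mC$ and the weights $p$, $p'$ on its two sheets. Then $N(u,w):\equiv u\cdot w$ is a reduced operation with values in $\Sigma^{n+m}G$. Corollary \ref{co:Ns} gives a unique reduced operation $\alpha\cdot\beta$ that detects it, and also gives (1).

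The expressions $(\alpha+\alpha')\cdot\beta$ and $\alpha\cdot\beta+\alpha'\cdot\beta$ are reduced binary operations whose first input lies in the cohomology of a Postnikov section of $A\times A$. They detect the same operation, so they are equal. The same holds in the second variable, so the product is biadditive. Part (4) follows from uniqueness in the same way: compare the ternary operations $(\alpha\cdot\beta)\cdot\gamma$ and $\alpha\cdot(\beta\cdot\gamma)$, the binary operations $\alpha\cdot\beta$ and $(-1)^{nm}\beta\cdot\alpha$, and the unary operations $1\cdot\alpha$, $\alpha\cdot 1$ and $\alpha$. Here $1$ is the image of the unit in $\HH_s^{0,0}=A^0_{<s}$.

Stability says that $N$ has a derivative, given by $u\cdot w$ with $u:A^{n+1}$ when the first sheet is marked, and by $(-1)^nu\cdot w$ with $w:C^{m+1}$ when the second is. By uniqueness, $D_s$ is given by the same formulas. The transfer is the sum over the two sheets, so Theorem \ref{th:leibniz} gives (2).

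For (3), fix $q,q'$. If $\alpha,\beta$ detect $u,w$, then $\sigma\alpha\cdot\beta$ detects $\sigma u\cdot w=\sigma(u\cdot w)$. By \eqref{eq:theta}, $\sigma\alpha\cdot\beta=\sigma(\alpha*\beta)$ for a reduced operation $*$. Since $\sigma$ is injective, $\alpha*\beta$ detects $u\cdot w$, so $\alpha*\beta=\alpha\cdot\beta$. The second variable is treated likewise, and we get
$$\sigma\alpha\cdot\beta=\sigma(\alpha\cdot\beta)=(-1)^{p+q}\alpha\cdot\sigma\beta.$$
The operation $(-1)^{qp'}\alpha\cup\beta$ satisfies the same identities, because $\cup$ is stable. Let $\Delta_{p,p'}$ be the difference of the two operations. Its loop in the first variable is $\Delta_{p-1,p'}$, and its loop in the second is $\pm\Delta_{p,p'-1}$.

We show that $\Delta_{p,p'}=0$ by induction on $p+p'$. Classes in $H^0$ are determined by their values at points, and at a point detection is equality. So $\Delta_{0,0}=0$. Suppose that $p>0$. By \eqref{eq:split}, $\Delta_{p,p'}$ corresponds to a family of elements of
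$$K(\pi_{-q}A,p)\pto\big(K(\pi_{-q'}C,p')\pto K(\pi_{-q-q'}G,p+p')\big).$$
The inner type is $p$-truncated by (C1). The loops of these maps are null by induction, so the maps are null by (C2). The case $p'>0$ is symmetric.
\end{proof}

Now let $F$ be a family of types over $X$, let $Y:\equiv\sum_xF_x$, and let $A$ be a spectrum over $Y$. Define a spectrum $A^F$ over $X$ by $(A^F)_x:\equiv\prod_{y:F_x}A_{(x,y)}$. Then
\begin{equation}\label{eq:curry}
(A^F)^n(V)=A^n(V\times_XY),\qquad\pi_{-q}(A^F)_x=A^q(F_x),
\end{equation}
and the first identification commutes with $\sigma$. The \textit{Serre spectral sequence} $E_r(A)$ is the spectral sequence of Section \ref{se:SS} for $A^F$. It has $E_2^{p,q}(A)=H^p(X,\lambda x.A^q(F_x))$, and it comes with a filtration $\Phi^\bullet$ of $A^\bullet(Y)$.

\begin{thm}\label{th:main}
Let $X$ be any type, $F$ any family over $X$, and $A,C,G$ any spectra over $Y$. A stable product $A\times C\to G$ induces biadditive pairings
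$$E_r^{p,q}(A)\times E_r^{p',q'}(C)\to E_r^{p+p',q+q'}(G),\qquad 2\le r\le\infty,$$
such that:
\begin{enumerate}
\item on $E_2$ the pairing is $(-1)^{qp'}$ times the cup-product associated with the products $A^q(F_x)\times C^{q'}(F_x)\to G^{q+q'}(F_x)$, and it induces the pairings on the later pages;
\item $d_r(\alpha\cdot\beta)=d_r\alpha\cdot\beta+(-1)^{p+q}\alpha\cdot d_r\beta$;
\item $\Phi^pA^\bullet(Y)\cdot\Phi^{p'}C^\bullet(Y)\subset\Phi^{p+p'}G^\bullet(Y)$, and the injections $\Phi^p/\Phi^{p+1}\to E_\infty^{p,\bullet}$ preserve products; they are bijective if the spectra are truncated or $X$ is a finite CW complex;
\item the pairings are natural in $X$ and $F$;
\item if $A=C=G$ and the product is associative, unital or graded-commutative, then so is every page.
\end{enumerate}
Conversely, suppose that a product satisfies (3), for the pairing described in (1), for the trivial fibrations $S^1\times V\to S^1$ with $V$ any type over $Y$. Then it is stable.
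\end{thm}
\begin{proof}
By \eqref{eq:curry}, the given product defines a stable product $A^F\times C^F\to G^F$ over $X$. Apply Proposition \ref{pr:AH}. Its part (3) describes the pairing on $E_2$, and its part (1) shows that $Z_r\cdot Z_r\subset Z_r$. For $\xi,\eta:\HH_{r-1}$, its parts (1) and (2) give
$$\overline{\partial(\xi\cdot\eta)}=\overline{\partial\xi}\cdot\bar\eta+(-1)^{p+q}\,\bar\xi\cdot\overline{\partial\eta}.$$
Suppose inductively that the pairing descends to $E_r$. Then this identity is the Leibniz formula for $d_r$. It follows that the pairing descends to the homology $E_{r+1}$. As this holds for all $r$, it also descends to $E_\infty$. This proves (1) and (2).

If $u\in\Phi^p$ and $w\in\Phi^{p'}$ are detected by $\alpha,\beta:E_2$, then $\alpha\cdot\beta$ detects $u\cdot w$. Together with Section \ref{se:SS}, this proves (3). A map of fibrations induces maps of the spectra $A^F,C^F,G^F$, and so maps of the spectral sequences. These preserve the cup-products on $E_2$, so (4) follows from (1). Part (5) follows from Proposition \ref{pr:AH}(4).

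For the converse, let $u:A^n(V)$ and $w:C^m(V)$, and consider the spectral sequence of $S^1\times V\to S^1$. The pullback of $u$ is detected by the constant class $u:H^0(S^1,A^n(V))$. Since $\sigma$ commutes with maps of spectra, $\sigma u$ is detected by the class of the same name in $H^1(S^1,A^n(V))$. The same holds for $w$ and for $u\cdot w$. By the hypothesis and the stability of $\cup$, the three classes
$$\sigma u\cdot w,\qquad\sigma(u\cdot w),\qquad(-1)^nu\cdot\sigma w$$
are all detected by $\sigma(u\cdot w):H^1(S^1,G^{n+m}(V))$. For the last one, the sign in (1) is $(-1)^n$. So their differences lie in $\Phi^2$. This group is zero, because every section of a family of simply connected pointed types over $S^1$ is merely null.
\end{proof}

The same argument applies to coverings with monodromy. Let $I$ be a $d$-sheeted covering of $X$. It pulls back to $Y$, and $\wh Y$ is the total type of $F$ over $\wh X$. For a spectrum $A$ over $\wh Y$, write $\wh E_r(A)$ for the Serre spectral sequence of $\wh Y\to\wh X$.

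\begin{thm}\label{th:norm}
Let $A$ be a spectrum over $\wh Y$, let $G$ be a spectrum over $Y$, and let $N:A^n(\wh V)\to G^m(V)$ be a reduced $I$-ary operation over $Y$. It induces maps
$$N:\wh E_2^{\,p,n-p}(A)\to E_2^{dp,m-dp}(G),\qquad p\ge0,$$
such that:
\begin{enumerate}
\item if $\alpha$ detects $u:A^n(\wh Y)$, then $N(\alpha)$ detects $N(u)$; in particular, $N(\Phi^p)\subset\Phi^{dp}$;
\item $N(Z_r)\subset Z_r$ for every $r$;
\item if $N$ has a derivative $D$, then $D$ likewise induces maps on $E_2$, and
$$d_r[\alpha]=[\beta]\quad\text{implies}\quad d_r[N(\alpha)]=[\tr D(\beta,\alpha)].$$
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:curry}, $N$ defines a reduced $I$-ary operation over $X$ from $\Sigma^nA^F$ to $\Sigma^mG^F$, and $D$ defines a derivative of it. Apply Corollary \ref{co:Ns} with the constant weight $p$. The maps on $E_2$ are $N_1$ and $D_1$, where for $D_1$ we use the weight $p+r$ on the marked sheet. Part (1) is the defining property of $N_1$, and (2) follows from $N_1(\bar\xi)=\overline{N_{r-1}(\xi)}$. For (3), put $s:\equiv r-1$ and choose $\xi$ as in \eqref{eq:rep}. By Theorem \ref{th:leibniz}, the class $d_r[N_1(\alpha)]$ is represented by
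\[\overline{\partial N_s(\xi)}=\overline{\tr D_s(\partial\xi,\xi)}=\tr D_1(\beta,\alpha).\qedhere\]
\end{proof}

\begin{re}
The map $N$ need not be additive, and we do not claim that it descends to the quotients $Z_r/B_r$. This is why (3) is stated for representatives in $E_2$. It holds for every choice of them.
\end{re}

\section{Applications}\label{se:appls}

\begin{itemize}
\item \textit{Local coefficients.}

Let $R$ be any family of rings over $Y$. The cup-product on $H^\bullet(-,R)$ is stable, so
$$H^p(X,\lambda x.H^q(F_x,R))\implies H^{p+q}(Y,R)$$
is a convergent spectral sequence of associative unital rings. It is graded-commutative if $R$ is commutative. For constant $R$ we recover Theorem 4.7 of \cite{Kry1}. Pairings of different local systems are covered in the same way.

\item \textit{Truncated stable cohomotopy.}

Fix $s\ge1$. By the Freudenthal theorem there is a spectrum $\mathbb S_{<s}$ whose $n$-th space is $\|S^n\|_{n+s-1}$ for $n>s$. We give it a stable product. For $n,m>s$, the map $S^n\times S^m\to S^n\wedge S^m\simeq S^{n+m}$ defines a reduced class. By Proposition \ref{pr:extend}, it extends uniquely to a reduced operation $\mu_{n,m}:\mathbb S_{<s}^n\times\mathbb S_{<s}^m\to\mathbb S_{<s}^{n+m}$. Let $\Omega_1,\Omega_2$ denote looping in the two variables. We claim that
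\begin{equation}\label{eq:sphere}
\Omega_1\mu_{n+1,m}=\mu_{n,m},\qquad\Omega_2\mu_{n,m+1}=(-1)^n\mu_{n,m}.
\end{equation}
All terms are reduced, so by the same proposition this can be checked on $S^n\times S^m$. There it says that smashing the meridians of $S^{n+1}$ with $S^m$ gives the meridians of $S^{n+m+1}$, and that smashing $S^n$ with the meridians of $S^{m+1}$ gives them with the sign $(-1)^n$. This is proved in \cite{Kry1}, Section 6.3.1. Since $\Omega_1\Omega_2=-\Omega_2\Omega_1$ (\cite{Kry1}, Section 6.2), the formulas \eqref{eq:sphere} extend $\mu$ consistently to all $n,m$. Loop operations are additive, so $\mu$ is a stable product.

Thus every fibration has a convergent multiplicative Serre spectral sequence in the theory $\mathbb S_{<s}$. For $F_x\equiv\sgtn$ it starts from the cohomology of $X$ with coefficients in the first $s$ stable stems.

\item \textit{The Evens norm.}

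Let $R$ be a commutative ring, let $n\ge0$, and let $I$ be a $d$-sheeted covering of $X$, with $d\geq2$. Let $R_I$ be the local system of those functions from the orderings of $I_x$ to $R$ that change by $\operatorname{sgn}(g)^n$ under a permutation $g$. Each ordering identifies it with $R$, and it is constant if $n$ is even or $2=0$ in $R$.

By graded-commutativity, the product $\iota_1\cup\ldots\cup\iota_d$ of the fundamental classes gives a reduced class in $H^{dn}(K(R,n)^{I_x},R_I)$ that does not depend on the ordering. By Lemma \ref{le:bottom}, these classes determine a unique reduced operation
$$N_I:H^n(\wh V,R)\to H^{dn}(V,R_I),$$
the Evens norm. Over $\wh X$, listing the marked sheet first identifies $R_I$ with $R_{I'}$. The operations $N_I(u_0,u')$ and $u_0\cup N_{I'}(u')$ are reduced and agree on fibers, so they are equal. Hence $D(w,u'):\equiv w\cup N_{I'}(u')$ is a derivative of $N_I$. By the uniqueness in Corollary \ref{co:Ns}, it acts on $E_2$ as $\beta\cdot N_{I'}(\alpha)$. Pulling $N_I$ back to $Y$, we get from Theorem \ref{th:norm} maps $N_I:\wh E_2^{\,p,q}\to E_2^{dp,dq}$, for $p+q=n$, such that
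\begin{equation}\label{eq:evens}
d_r[\alpha]=[\beta]\quad\text{implies}\quad d_r[N_I(\alpha)]=\big[\tr\big(\beta\cdot N_{I'}(\alpha)\big)\big].
\end{equation}

\item \textit{Powers of a class that survives on a covering.}

Keep this notation, and let $\alpha:E_2^{0,q}$ be a class over $X$, with $q$ even or $2=0$ in $R$. Suppose that its pullback $\hat\alpha$ to $\wh X$ survives to $\wh E_r$, and that $d_r[\hat\alpha]=[\beta]$. Then $\alpha^d$ survives to $E_r$, and
$$d_r[\alpha^d]=[\tr(\beta)\cdot\alpha^{d-1}].$$
Indeed, identities in $H^0$ can be checked at points, so $N_I(\hat\alpha)=\alpha^d$ and $N_{I'}(\hat\alpha)=\hat\alpha^{d-1}$. Multiplication by $\alpha^{d-1}$ is a map of local systems on $X$, so it commutes with $\tr$. Now apply \eqref{eq:evens}. We have not assumed that $\alpha$ itself survives, so the ordinary Leibniz formula would not apply.
\end{itemize}

\subsection{Future work}
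We have not treated cap products, which should make the homological spectral sequence a module over the cohomological one. Massey products are a different problem, since they depend on a chosen associativity homotopy, and our notion of product does not include one.

\section{Appendix: technicalities}\label{se:lemmas}

\subsection{Transfers}

\begin{proof}[Proof of Lemma \ref{le:transfer}]
Let $c\ge2$, let $K,K'$ be pointed, $c$-connective and $(2c-2)$-truncated, and let $I$ be a finite set. Restriction to the coordinate axes is an equivalence
$$(K^I\pto K')\to(K\pto K')^I.$$
Indeed, this is a proposition, so we may order $I$. It then follows by induction from the fact that the map from the wedge to the product of two $c$-connective types is $(2c-2)$-connected (\cite{UF}, Lemma 8.6.2).

Let $\tr:K^I\pto K$ be the map that restricts to the identity on each axis. No choice is involved, so the construction applies to families. Comparing restrictions to the axes shows that $\tr$ commutes with every pointed map $K\pto K'$. It also shows that $\Omega\tr=\tr$ whenever both are defined, that $\tr$ is the identity for a singleton, and that it is additive in $I$ if $K$ is a loop space.

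Now let $T=T_{<b}$. Given $m$, choose $a\le\min(-m,b)$, so that $T_m=T[a,b)_m$. For large $n$ the construction applies to $T[a,b)_n$. Looping it $n-m$ times gives a family of pointed maps $T_m^I\pto T_m$. By the properties above, the resulting operation is independent of $a$ and $n$, and it commutes with maps of spectra. Its loop is the operation in degree $m-1$, so it is additive and commutes with $\delta$. It commutes with $\partial$, because $\partial$ in degree $m$ is, up to sign, an iterated loop of $\partial$ in degree $n$. Finally, $T^m(\wh V,\wh U)=(T^I)^m(V,U)$ by currying.
\end{proof}

\subsection{Nilpotence}

We first record a general observation. Let $M$ be a family of pointed $t$-truncated types over $X$, with $t\geq0$, and let $g$ be a family of pointed self-maps.
\begin{equation}\label{eq:nilp}
\text{If each $g_x$ is trivial on $\pi_\nu$ for all $\nu\ge0$, then the family $g^{t+1}$ is null.}
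\end{equation}
To see this, let $M\langle\nu\rangle$ be the fiber of $M\to\|M\|_{\nu-1}$. By (C2), the composite $M\langle\nu\rangle\to M\xrightarrow{g}M\to\|M\|_\nu$ equals the constant map. This is an equality in a set, so we have it for all $x$ at once. Hence the restriction of $g$ to $M\langle\nu\rangle$ lifts to $M\langle\nu+1\rangle$ as a family. So $g^{t+1}$ factors through $M\langle t+1\rangle$, which is contractible.

\begin{proof}[Proof of Lemma \ref{le:nil}]
1) Suppose first that $X\equiv\sgtn$ and $I\equiv\{1,\ldots,d\}$. Let $\zeta_i$ be induced on cohomology by replacing the $i$-th coordinate by the basepoint. These are commuting idempotents, and $e=\prod_i(1-\zeta_i)$. So $e$ is the projection of $T^n$ onto $h^n:\equiv\bigcap_i\ker\zeta_i$. As direct summands, the groups $h^n$ inherit the long exact sequences of triples formed from products of the $P_i$ and $Q_i$.

By \eqref{eq:split}, $h^n(\Pi P)$ is $\pi_0$ of the $n$-th space of the spectrum obtained from $T$ by applying the functors $(-)_*^{P_i}$, in any order. By (C1), this space is $(n+b-1-l)$-truncated. So in case (a) we have $h^n(\Pi P)=0$ for $n\le m$.

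For a spectrum $T'$, let $T'^{f_i}$ be the fiber of $T'^{P_i}\to T'^{Q_i}$, which is also the fiber of the corresponding map of pointed mapping spectra. By (C1), this functor lowers truncation levels by $p_i+s+1$. Consider a pair
\begin{equation}\label{eq:elem}
(P_k\times L,\ Q_k\times L),\qquad L=\prod_{i\ne k}L_i,
\end{equation}
where each $L_i$ is $P_i$ or $Q_i$. Its cohomology is that of $L$ with coefficients in $T^{f_k}$. On it $\zeta_k=0$, because $\zeta_k$ factors through the pair $(L,L)$. So $h^n$ of \eqref{eq:elem} is computed by applying the functors $(-)_*^{L_i}$ to $T^{f_k}$. The resulting $n$-th space is $(n+b-2-l-s)$-truncated, so in case (b) this group vanishes for $n\le m$.

Put $V_k:\equiv P_1\times\ldots\times P_k\times Q_{k+1}\times\ldots\times Q_d$, so that $V_0=U$ and $V_d=V$. Each $(V_k,V_{k-1})$ has the form \eqref{eq:elem}. In case (b), the exact sequences
\begin{equation}\label{eq:triple}
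\ldots\to h^n(V_k,V_{k-1})\to h^n(V_k,U)\to h^n(V_{k-1},U)\to h^{n+1}(V_k,V_{k-1})\to\ldots
\end{equation}
therefore give $h^n(V,U)=0$ for $n\le m$.

Now consider case (c). Change one factor $L_i$ in \eqref{eq:elem} from $P_i$ to $Q_i$. The induced map on $h^\bullet$ comes from a map of spectra whose fiber is obtained by using $(-)^{f_i}$ in place of $(-)_*^{L_i}$. The $n$-th space of this fiber is $(n+b-3-l-2s)$-truncated, hence contractible for $n\le m+1$. So the map is bijective on $h^n$ for $n\le m$.

Let $W_k$ be the product with $P_k$ in place $k$ and $Q_i$ elsewhere, so that $W$ is the disjoint union of the $W_k$. Changing the first $k-1$ factors one at a time, we see that the composite
$$h^n(V_k,V_{k-1})\to h^n(V_k,U)\to h^n(W_k,U)$$
is bijective for $n\le m$. In particular its first map is injective for $n\le m$. By \eqref{eq:triple}, the map
$$h^n(V_k,U)\to h^n(W_k,U)\oplus h^n(V_{k-1},U)$$
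is then injective for $n\le m$ and surjective for $n<m$. By induction on $k$, the same is true of $\rho:h^n(V,U)\to\bigoplus_kh^n(W_k,U)$.

2) Let $X$ and $I$ be arbitrary. In case (a), let $M_x$ be the type of maps $\prod_iP_{x,i}\to T_{x,m}$. In cases (b) and (c), let it be the type of such maps with a nullhomotopy on $\prod_iQ_{x,i}$. These types are truncated at a common level, and the cohomology group in question is $\|\prod_xM_x\|_0$. The operator $e$ is induced by a family of pointed self-maps of $M$, namely the alternating sum of the maps that precompose with $z_k$ and postcompose with $\tr$. Since $\Omega\tr=\tr$, its effect on $\pi_\nu M_x$ is the operator of step 1 in degree $m-\nu$, for any ordering of $I_x$. Statements about this effect are propositions, so we may choose an ordering to prove them. In cases (a) and (b) the effect is trivial by step 1, and \eqref{eq:nilp} finishes the proof.

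In case (c), let $M'_x$ be the product over $i:I_x$ of the analogous types for $Q\to P^\flat$ at $(x,i)$. Then $\rho$ is induced by a family of pointed maps $M\to M'$. The identity $\rho e=e\rho$ holds after every change of the base, so it is an identity of operations over $X$. Hence it is witnessed by a family of pointed homotopies. Choose one. It gives a self-map $g$ of the fiber $M''$ of $\rho$, compatible with $e$ in the exact sequences
$$\pi_{\nu+1}M_x\to\pi_{\nu+1}M'_x\to\pi_\nu M''_x\to\pi_\nu M_x\to\pi_\nu M'_x.$$
By step 1, $e$ kills the kernel of the last map and the cokernel of the first, for every $\nu\ge0$. So $g^2$ is trivial on all $\pi_\nu M''_x$, and some power of $g$ is null by \eqref{eq:nilp}. The kernel of $\rho$ in $T^m(V,U)$ is the image of $\|\prod_xM''_x\|_0$, so the same power of $e$ kills it.
\end{proof}

\subsection{Reduced classes in the bottom degree}

\begin{lem}\label{le:bottom}
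Let $p$ be a weight of total $l$, let $P$ be $p$-connective, and let $\pi$ be a family of abelian groups over $X$. Every family of reduced classes $\xi_x:H^l(\prod_iP_{x,i},\pi_x)$ is the restriction of a unique reduced class in $H^l(\Pi P,\pi)$.
\end{lem}
\begin{proof}
Let $M_x:\equiv(\prod_iP_{x,i}\to K(\pi_x,l))$, with the self-map $e_x$ from the preceding proof. We claim that $e_x$ merely factors through a set. Order $I_x$, and apply $e$ to the evaluation class on $M_x\times\prod_iP_{x,i}$. The result is killed by all the $\zeta_i$. By \eqref{eq:split}, it comes from a map
$$M_x\to\big(P_{x,1}\pto\ldots\pto P_{x,d}\pto K(\pi_x,l)\big),$$
and the target is a set by (C1). This proves the claim.

Since $\xi_x$ is fixed, $e_x$ restricts to a self-map of the component $M_x^\xi$ given by $\xi_x$. By the claim, this self-map is merely constant. The type of fixed points of a constant self-map is contractible, and contractibility is a proposition. Hence
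$$\prod_{x:X}\ \sum_{g:M_x^\xi}(e_xg=g)$$
is contractible. By Corollary \ref{co:fixed}, a class in $H^l(\Pi P,\pi)$ is reduced and restricts to the $\xi_x$ exactly when it is represented by an element of this type.
\end{proof}

\end{document}
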